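\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\DA}{D_{\mathbf{A}}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\sps}[2]{\langle #1,#2\rangle}
\newcommand{\core}{C_0^\infty(\R^2,\C^2)}
\newcommand{\hilbert}{L^2(\R^2,\C^2)}
\newcommand{\ess}{\sigma_{\mathrm{ess}}}
\newcommand{\Sob}{\mathsf{H}}
\DeclareMathOperator{\Hess}{Hess}

\title[Pauli operators with repulsive potentials]
{Short proofs of the spectral criteria for two-dimensional Pauli
operators with repulsive potentials}
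\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mehringer proved that the Pauli operator in the plane, with magnetic field
$B$ and a slowly varying potential $V\to-\infty$, has discrete spectrum if
$\limsup|V/2B|<1$. We deduce this from one elementary weighted inequality,
without spectral projections or functional calculus. We also give short
proofs of his three criteria for essential spectrum. All four theorems are
obtained under weaker hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

A non-relativistic electron confined to a plane, and subject to a
perpendicular magnetic field $B=\partial_1A_2-\partial_2A_1$ and an electric
potential $V$, has the Hamiltonian
\[
H:=\big[\bs\cdot(-\ri\nabla-\bA)\big]^2+V
=(-\ri\nabla-\bA)^2-\sigma_3B+V\quad\text{on }\hilbert,
\]
where $\bs=(\sigma_1,\sigma_2)$ and
\[
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
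\sigma_2=\begin{pmatrix}0&-\ri\\ \ri&0\end{pmatrix},\quad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
We are concerned with potentials that tend to $-\infty$. They push the
particle outwards, whereas the field tends to keep it in place.

That a growing field can by itself make the spectrum of the spinless
operator discrete goes back to Avron, Herbst and Simon \cite{AHS}. The
spinless problem with $B\to\infty$ and $V\to-\infty$ was studied by Iwatsuka
and Tamura \cite{IT}. For the massless Dirac operator, Mehringer and
Stockmeyer \cite{MS} found the sharp discreteness condition
$\limsup V^2/|2B|<1$, improving the constant of Suzuki \cite{Su}. Building
on \cite{MS}, Mehringer \cite{M} showed that, under conditions on the
derivatives of $B$ and $V$, the spectrum of $H$ depends on the position of
$|V|$ relative to the local Landau levels $2k|B|$:
\begin{itemize}
\item It is discrete if $\limsup_{|\bx|\to\infty}|V/2B|<1$.
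\item Zero is in the essential spectrum if $V+2k|B|\to0$ along a sequence
going to infinity, for some $k\in\N$.
\item It is all of $\R$ if $V/|B|\to-\infty$ along a path going to infinity.
\end{itemize}
The purpose of this article is to simplify the proofs, above all that of the
first statement.

The proof of discreteness in \cite{M} modifies $B$ and $V$ on a compact set
to open a spectral gap, splits off the kernel of the Dirac operator $\DA$,
and exchanges the spin components by means of $\operatorname{sgn}(\DA)$.
Since $V$ commutes with neither operation, it needs the commutator bounds of
\cite{MS}, which come from resolvent integrals. None of this is used here.
The difficult spin component of $H$ is $d^*d+V$, where $d$ is the magnetic
Cauchy--Riemann operator. We apply the inequality $dd^*\ge2B$ to the function
$|V|^{-1/2}du$, to which the zero modes of $d$ do not contribute. The
Cauchy--Schwarz inequality then shows that $d^*du$ and $Vu$ cannot cancel.

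The inequality $dd^*\ge 2B$ is classical \cite{AHS}. Inserting a slowly
varying weight into it is a familiar device for the $\bar\partial$-equation
\cite{DF,BC}, and quadratic forms weighted by the reciprocal of a potential
are used for Dirac operators in \cite{DES}. We are not aware of an earlier
use of these ideas for the present problem.

For the other two statements we keep the ideas of \cite{MS,M}: Landau states
are placed where $-V$ crosses a local Landau level, and for constant fields
$V$ is linearized. The simplification is that the operator acts on our
states by multiplication with an explicit function. One lemma then gives
Theorems \ref{thm2} and \ref{thm3}, and Theorem \ref{thm4} needs neither a
fibre decomposition nor bounds on Hermite polynomials. No result of
\cite{M} or \cite{MS} enters the proofs.

\medskip
{\it Plan of the article:} Section \ref{basic} fixes the setting, and
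Section \ref{results} states the theorems. Discreteness is proved in Section
\ref{proof1}. The Weyl sequences are constructed in Sections \ref{proof23}
and \ref{proof4}. The appendix deals with self-adjointness.

\section{Basic properties of the Pauli operator}\label{basic}

Throughout, $\bA\in C^1(\R^2,\R^2)$ and $V\in C(\R^2,\R)$, the functions $B$
and $V$ are $C^1$ outside a compact set, and
\begin{equation}\label{lower}
V(\bx)\ge-c(1+|\bx|^2)\quad\text{for some }c>0.
\end{equation}
This includes the setting of \cite{M}. We write $K_R:=\{|\bx|<R\}$, and
$\Sob^k$ for the $L^2$-Sobolev spaces. Put $\Pi:=-\ri\nabla-\bA$,
$d:=\Pi_1+\ri\Pi_2$ and $d^*:=\Pi_1-\ri\Pi_2$. These are used only as
differential expressions. As $[\Pi_1,\Pi_2]=\ri B$, we have
$d^*d=\Pi^2-B$ and $dd^*=\Pi^2+B$. Hence, with $\DA:=\bs\cdot\Pi$,
\[
H=\DA^2+V=H_+\oplus H_-,\qquad H_+:=d^*d+V,\quad H_-:=dd^*+V,
\]
and
\begin{equation}\label{basicineq}
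\|d^*w\|^2=\|dw\|^2+\int2B|w|^2\ge\int2B|w|^2 .
\end{equation}
By mollification, \eqref{basicineq} holds for all $w\in C_0^1(\R^2,\C)$. The
antiunitary map $(u_1,u_2)\mapsto(\bar u_2,\bar u_1)$ turns $H$ into the
operator with potentials $-\bA$ and $V$. We may therefore reverse the sign
of $B$ whenever convenient.

\begin{proposition}\label{selfadj}
$H$ is essentially self-adjoint on $\core$.
\end{proposition}

This is known (see \cite{Iw,M}) and serves only to define the operator; a
proof is included in the appendix. The closure is again called $H$. Its
domain contains $C_0^2(\R^2,\C^2)$, by mollification.

We also need the usual cutoff formulas. Let $u\in\Sob^2_{\rm loc}$ and
$\chi\in C_0^\infty(\R^2,\R)$. The product rule and an integration by parts
give
\begin{align}
H(\chi u)&=\chi Hu-2\ri\nabla\chi\cdot\Pi u-(\Delta\chi)u,\label{comm}\\
\sps{\chi^2u}{Hu}&=\|\chi\DA u\|^2
 +2\sps{-\ri(\bs\cdot\nabla\chi)u}{\chi\DA u}+\sps{\chi u}{V\chi u}.
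 \label{parts}
\end{align}
The real part of \eqref{parts} yields
\begin{equation}\label{cacc}
\|\chi\DA u\|^2\le2\operatorname{Re}\sps{\chi^2u}{Hu}
+4\big\||\nabla\chi|u\big\|^2-2\sps{\chi u}{V\chi u}.
\end{equation}
Since $\|\nabla(\chi u)\|=\|\bs\cdot\nabla(\chi u)\|$, and $\bA$ and $V$ are
locally bounded, this implies the interior estimate
\begin{equation}\label{local}
\|u\|_{\Sob^1(K_R)}\le C_R\big(\|Hu\|+\|u\|\big),\qquad u\in\core,\ R>0.
\end{equation}

\section{Main results}\label{results}

\begin{theorem}\label{thm1}
Suppose that, as $|\bx|\to\infty$,
\begin{equation}\label{hyp1}
V(\bx)\to-\infty,\qquad
\frac{|\nabla V(\bx)|}{|V(\bx)|^{3/2}}\to0,\qquad
\limsup\left|\frac{V(\bx)}{2B(\bx)}\right|<1 .
\end{equation}
Then $H$ has compact resolvent. In particular, $\ess(H)=\emptyset$.
\end{theorem}

\begin{remark}
Theorem 1 of \cite{M} assumes the stronger condition $|\nabla V|/|V|\to0$.
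For instance, $V=-|\bx|^2(2+\sin|\bx|^{3/2})$ and $B=2|\bx|^2$ satisfy
\eqref{hyp1}, although $|\nabla V|/|V|$ is unbounded.
\end{remark}

The remaining theorems use a notion from \cite{M}.

\begin{definition}
Let $\nu\in[0,1]$ and $X\subset\R^2$. We say that $f$ \emph{varies with rate
$\nu$ on $X$} if, for some constant $C$, one has $|f(\bx+\by)|\le C|f(\bx)|$
for all $\bx\in X$ and $|\by|\le\frac12|\bx|^\nu$.
\end{definition}

\begin{theorem}\label{thm2}
Let $k\in\N$ and $|\bx_j|\to\infty$, and let $|\nabla V|$ and $|\nabla B|$
vary with rate $0$ on $\{\bx_j\}$. Suppose that, along this sequence,
\begin{equation}\label{hyp2}
V\to-\infty,\qquad
\frac{|\nabla B|^2}{|B|}+\frac{|\nabla V|^2}{|V|}\to0,\qquad
V+2k|B|\to0 .
\end{equation}
Then $0\in\ess(H)$.
\end{theorem}

In the next two theorems $\gamma:\R^+\to\R^2$ is continuous with
$|\gamma(t)|\to\infty$ as $t\to\infty$, and $\nu\in[0,1]$. Limits along
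$\gamma$ are taken at $\bx=\gamma(t)$ as $t\to\infty$.

\begin{theorem}\label{thm3}
Let $|\nabla V|$ and $|\nabla B|$ vary with rate $\nu$ on the image of
$\gamma$, and let $|B|\ge B_0>0$ there. Suppose that, along $\gamma$,
\begin{equation}\label{hyp3}
\frac{V}{|B|}\to-\infty,\qquad
\left(\frac{|\nabla B|}{|B|}+\frac{|\nabla V|}{|V|}\right)
\left(\frac{|V|^3}{B^2}\right)^{1/2}\to0,\qquad
\frac{1}{|\bx|^{2\nu}}\,\frac{|V|}{B^2}\to0 .
\end{equation}
Then $\ess(H)=\R$.
\end{theorem}

\begin{theorem}\label{thm4}
Let $B=B_0>0$ be constant and $V\in C^2(\R^2,\R)$, and let the matrix norm
$\|\Hess V\|$ vary with rate $\nu$ on the image of $\gamma$. Suppose that,
along $\gamma$,
\begin{equation}\label{hyp4}
V\to-\infty,\quad \|\Hess V\|\,|V|\to0,\quad
\frac{|V|}{|\bx|^{2\nu}}\to0,\quad
\limsup\frac{|\nabla V|^2}{|V|}<4B_0^2 .
\end{equation}
Then $\ess(H)=\R$.
\end{theorem}

\begin{remark}
These statements contain Theorems 2--4 of \cite{M}. There, for some
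$\varepsilon>0$, the denominators in \eqref{hyp2} carry the exponent
$1-\varepsilon$. Likewise, the factors $|V|^3/B^2$ and $|V|/B^2$ in
\eqref{hyp3}, and the factor $|V|$ in the two middle conditions of
\eqref{hyp4}, carry the exponent $1+\varepsilon$. Those hypotheses imply
ours. For the last condition in \eqref{hyp3}, use
$(|\bx|^{-2\nu}|V|/B^2)^{1+\varepsilon}
\le|\bx|^{-2\nu}(|V|/B^2)^{1+\varepsilon}$ for $|\bx|\ge1$. In all other
cases the quantity carrying the exponent tends to infinity. Theorem 3 of
\cite{M} also assumes that $|B|$ is at most exponential in $|V/B|$, which we
do not need.
\end{remark}

\section{Proof of Theorem \ref{thm1}}\label{proof1}

\begin{lemma}\label{key}
Let $\Omega\subset\R^2$ be an open set on which $W:=-V$ is positive and
$C^1$. Suppose that, for some constants $q>1$ and $\delta\ge0$,
\begin{equation}\label{keyhyp}
2B\ge(q+\delta)^2\,W\quad\text{and}\quad|\nabla W|\le2\delta\,W^{3/2}
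\qquad\text{on }\Omega .
\end{equation}
Then, with $\kappa:=(1-q^{-2})^{-1}$,
\[
\|W^{1/2}\varphi\|\le2\kappa\,\|W^{-1/2}H\varphi\|,
\qquad\varphi\in C_0^\infty(\Omega,\C^2).
\]
\end{lemma}

\begin{proof}
We treat the two components separately. Let $u\in C_0^\infty(\Omega,\C)$.
By \eqref{basicineq} and \eqref{keyhyp},
\[
(q^2-1)\|W^{1/2}u\|^2\le\sps{u}{H_-u}\le\|W^{1/2}u\|\,\|W^{-1/2}H_-u\|.
\]
As $(q^2-1)^{-1}\le\kappa$, this proves the claim for $H_-$.

For $H_+$ set
\[
f:=W^{-1/2}d^*du,\qquad g:=W^{1/2}u,\qquad\text{so that}\quad
f-g=W^{-1/2}H_+u .
\]
The commutator $[d^*,W^{-1/2}]$ is multiplication by a function of modulus
$|\nabla W^{-1/2}|\le\delta$. Applying \eqref{basicineq} to
$w=W^{-1/2}du$, we find
\[
\|f\|\ge\|d^*w\|-\delta\|du\|
\ge\big\|(2B/W)^{1/2}du\big\|-\delta\|du\|\ge q\|du\| .
\]
Hence $\sps fg=\|du\|^2\le q^{-2}\|f\|^2$, and so
\[
\kappa^{-1}\|f\|^2\le\sps{f}{f-g}\le\|f\|\,\|f-g\| .
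\]
Therefore $\|g\|\le\|f\|+\|f-g\|\le(\kappa+1)\|f-g\|\le2\kappa\|f-g\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By \eqref{hyp1} there is $p>1$ such that $2|B|\ge p^2W$ and $W\ge1$ on
$\Omega:=\{|\bx|>R_0\}$, for $R_0$ large. Since $\Omega$ is connected, $B$
has constant sign on it, and we may take this sign to be positive. Write
$p=q+\delta$ with $q>1$ and $\delta>0$. After enlarging $R_0$, the
hypotheses of Lemma \ref{key} hold.

Fix $\chi\in C_0^\infty(\R^2,[0,1])$ with $\chi=1$ on $K_{R_0+1}$, and let
$u\in\core$. Lemma \ref{key}, followed by \eqref{comm} and \eqref{local},
gives
\[
\big\||V|^{1/2}(1-\chi)u\big\|\le2\kappa\big\|H\big((1-\chi)u\big)\big\|
\le C\big(\|Hu\|+\|u\|\big).
\]
As $V$ is bounded on the support of $\chi$, we conclude that
$\||V|^{1/2}u\|\le C'(\|Hu\|+\|u\|)$.

Now consider the set of all $u\in\core$ with $\|Hu\|+\|u\|\le1$. Because
$|V|\to\infty$, the integrals $\int_{|\bx|>R}|u|^2$ tend to zero as
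$R\to\infty$, uniformly on this set. By \eqref{local} and Rellich's theorem,
the set is relatively compact in each $L^2(K_R,\C^2)$. It is thus relatively
compact in $\hilbert$. Since $\core$ is a core, the domain of $H$ embeds
compactly into $\hilbert$, that is, $(H-\ri)^{-1}$ is compact.
\end{proof}

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}\label{proof23}

By Weyl's criterion, $E\in\ess(H)$ if there are non-zero functions
$u_j\in C_0^2(\R^2,\C)$ with
\begin{equation}\label{weyl}
\|(H_+-E)u_j\|/\|u_j\|\to0,
\end{equation}
supported in discs that leave every compact set. On each disc we may work
with any $C^1$ vector potential for $B$, because two such potentials differ
by the gradient of a $C^2$ function.

Fix a smooth $\chi_0:[0,\infty)\to[0,1]$ that equals $1$ on $[0,\frac12]$
and $0$ on $[\frac34,\infty)$. Below, constants $C$ do not depend on $j$.

\begin{lemma}\label{landau}
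Let $|\bx_j|\to\infty$, $\beta_j:=|B(\bx_j)|$ and $n_j\in\N$ with
$n_j\beta_j\ge1$, and let $\frac12\le R_j\le\frac12|\bx_j|$. Put
\[
\ell_j:=\sqrt{n_j/\beta_j},\qquad
\eta_j:=\ell_j\sup_{|\bx-\bx_j|\le R_j}
\big(|\nabla V(\bx)|+n_j|\nabla B(\bx)|\big).
\]
If $V(\bx_j)+2n_j\beta_j\to E$, $\ell_j/R_j\to0$ and $\eta_j\to0$, then
$E\in\ess(H)$.
\end{lemma}

\begin{proof}
Passing to a subsequence and reversing the field if necessary, we assume
$B(\bx_j)>0$. Take $j$ large, drop it from the notation, and move the origin
to $\bx_j$. On $K_R$ we use the Poincar\'e gauge
$\bA=\frac12b\,(-x_2,x_1)$, where $b(\bx):=2\int_0^1B(t\bx)\,t\,\rd t$.
In polar coordinates,
\[
H_+=-\partial_r^2-r^{-1}\partial_r
+\big(\ri r^{-1}\partial_\theta+\tfrac12br\big)^2-B+V .
\]
Let $\psi:=(x_1-\ri x_2)^ne^{-\beta r^2/4}$ and $\chi:=\chi_0(r/R)$. From
$\ri\partial_\theta\psi=n\psi$ and $\partial_r\psi=(n/r-\beta r/2)\psi$ we
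obtain
\begin{equation}\label{exact}
\big(H_+-V(0)-2n\beta\big)(\chi\psi)=(\chi F-G)\psi,
\end{equation}
where, with primes denoting $r$-derivatives,
\begin{align*}
F&:=V-V(0)-(B-\beta)+n(b-\beta)+\tfrac14(b^2-\beta^2)r^2
 +\tfrac{\ri}{2}\partial_\theta b,\\
G&:=\chi''+\chi'/r+2\chi'\,(n/r-\beta r/2).
\end{align*}
Both terms are estimated with the scaling identity
\begin{equation}\label{scaling}
\int e^{\tau\beta r^2/2}|\psi|^2=(1-\tau)^{-n-1}\|\psi\|^2,
\qquad0\le\tau<1 .
\end{equation}

Put $s:=r/\ell$. On $K_R$ we have $|V-V(0)|\le\eta s$, and each of
$|B-\beta|$, $|b-\beta|$ and $|\partial_\theta b|$ is at most $\eta s/n$.
Thus
\[
|F|\le4\eta s+\tfrac12\eta s^3+\frac{\eta^2s^4}{4n\beta}
\le C\eta\,e^{s^2/8}.
\]
Take $\tau=1/(2n)$ in \eqref{scaling}. Then $\tau\beta r^2/2=s^2/4$ and
$(1-\tau)^{-n-1}\le4$, so $\|\chi F\psi\|\le C\eta\|\psi\|$.

Next put $m:=\beta R^2=nR^2/\ell^2$, so that $m\to\infty$ and $n/m\to0$.
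Taking $\tau=1/2$ in \eqref{scaling}, we get for large $j$
\[
\int_{r\ge R/2}|\psi|^2\le2^{n+1}e^{-m/16}\|\psi\|^2\le e^{-m/32}\|\psi\|^2 .
\]
In particular $\|\chi\psi\|\ge\frac12\|\psi\|$. The function $G$ is
supported in $R/2\le r\le R$. Since $R\ge\frac12$, it satisfies
$|G|\le C(n+m)R^{-2}\le8Cm$. Hence the norm of \eqref{exact} is at most
$C(\eta+me^{-m/64})\|\chi\psi\|$, and \eqref{weyl} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $n_j=k$ and $R_j=\frac12$. By \eqref{hyp2}, $\beta_j\to\infty$ and
$|V(\bx_j)|/\beta_j\to2k$. So $\ell_j\to0$ and
$\eta_j\le C\beta_j^{-1/2}(|\nabla V(\bx_j)|+|\nabla B(\bx_j)|)\to0$.
Lemma \ref{landau} applies with $E=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $E\in\R$. Along $\gamma$, the function $(E-V)/(2|B|)$ is continuous and
tends to $+\infty$. It therefore takes values $n_j\in\N$ at points
$\bx_j=\gamma(t_j)$ with $t_j\to\infty$. Then $V(\bx_j)+2n_j\beta_j=E$.
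Since $V(\bx_j)\to-\infty$, we have $1\le n_j\beta_j\le|V(\bx_j)|$ for large
$j$. Choose $R_j=\frac12|\bx_j|^\nu$. With all functions evaluated at
$\bx_j$,
\[
\frac{\ell_j^2}{R_j^2}\le\frac{4|V|}{|\bx_j|^{2\nu}B^2},\qquad
\eta_j\le C\,\frac{|V|^{1/2}}{|B|}
\left(|\nabla V|+\frac{|V|}{|B|}\,|\nabla B|\right).
\]
Both bounds tend to zero by \eqref{hyp3}, and Lemma \ref{landau} gives
$E\in\ess(H)$.
\end{proof}

\section{Proof of Theorem \ref{thm4}}\label{proof4}

\begin{proof}[Proof of Theorem \ref{thm4}]
Let $E\in\R$. By the first and last conditions in \eqref{hyp4}, the
continuous function $E-V-|\nabla V|^2/(4B_0^2)$ tends to $+\infty$ along
$\gamma$. So there are $n_j\in\N$ and $\bx_j=\gamma(t_j)$, with
$t_j\to\infty$, such that
\begin{equation}\label{cross}
V(\bx_j)+a_j^2+2n_jB_0=E,\qquad a_j:=|\nabla V(\bx_j)|/(2B_0).
\end{equation}
Put $v_j:=|V(\bx_j)|$. The two middle conditions in \eqref{hyp4} allow us to
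choose radii $R_j\le\frac12|\bx_j|^\nu$ with
\begin{equation}\label{radii}
v_j/R_j^2\to0,\qquad R_j^2\,\|\Hess V(\bx_j)\|\to0 .
\end{equation}

Take $j$ large and drop it. Translate and rotate the coordinates so that
$\bx_j=0$ and $\nabla V(0)=(2aB_0,0)$, and use the gauge
$\bA=(0,B_0x_1-a)$. Let $h\in L^2(\R)$ be a normalized solution of the
oscillator equation
\[
-h''+B_0^2x_1^2h=(2n+1)B_0h,
\]
and set $\psi(\bx):=h(x_1)$. Then
$\Pi^2\psi=\big((2n+1)B_0-2aB_0x_1+a^2\big)\psi$, so \eqref{cross} gives
\[
(H_+-E)\psi=\big(V-V(0)-\nabla V(0)\cdot\bx\big)\psi .
\]
By Taylor's theorem, the bracket on the right is at most
$CR^2\|\Hess V(0)\|$ in modulus on $K_R$.

The oscillator equation and \eqref{cross} also give
\[
\|h'\|^2+B_0^2\|x_1h\|^2+a^2=E+B_0+v\le2v .
\]
As $|\Pi\psi|^2=|h'|^2+(B_0x_1-a)^2|h|^2$, it follows that
\[
\int_{K_R}|\psi|^2\le2R,\qquad\int_{K_R}|\Pi\psi|^2\le8Rv .
\]
Moreover, by Chebyshev's inequality,
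$\int_{|x_1|>R/4}|h|^2\,\rd x_1\le32v/(B_0R)^2\le\frac12$. The cutoff
$\chi:=\chi_0(|\bx|/R)$ equals $1$ on the square $[-R/4,R/4]^2$, so
$\|\chi\psi\|^2\ge R/4$. Now \eqref{comm} yields
\[
\frac{\|(H_+-E)(\chi\psi)\|}{\|\chi\psi\|}
\le C\left(R^2\|\Hess V(0)\|+\frac{\sqrt v}{R}+\frac1{R^2}\right).
\]
This tends to zero by \eqref{radii}, which proves \eqref{weyl}.
\end{proof}

\appendix
\section{Essential self-adjointness of the Pauli operator}

We use the standard cutoff argument for potentials with a quadratic lower
bound; see \cite{BMS} for a general version and its history.

\begin{proof}[Proof of Proposition \ref{selfadj}]
Let $u\in\hilbert$ solve $Hu=\pm\ri u$ in the sense of distributions. We
must show that $u=0$. From
\[
\Pi^2u=-\Delta u+2\ri\operatorname{div}(\bA u)
-\ri(\operatorname{div}\bA)u+|\bA|^2u
\]
we see that $\Delta u\in\Sob^{-1}_{\rm loc}$, so $u\in\Sob^1_{\rm loc}$.
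Then $\Delta u\in L^2_{\rm loc}$, so $u\in\Sob^2_{\rm loc}$.

Take $\chi=\chi_0(|\bx|/R)$ with $R\ge1$. By \eqref{cacc} and \eqref{lower},
$\|\chi\DA u\|\le CR\|u\|$. The imaginary part of \eqref{parts} now gives
\[
\|\chi u\|^2\le2\big\||\nabla\chi|u\big\|\,\|\chi\DA u\|
\le C\|u\|\Big(\int_{|\bx|\ge R/2}|u|^2\Big)^{1/2},
\]
with $C$ independent of $R$. Letting $R\to\infty$, we obtain $u=0$.
\end{proof}

\end{document}
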